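\documentclass[10pt]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ax}{Axiom}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\oP}{\mathring{P}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\qE}{\mathcal{E}/\!\approx}

\title{A short proof of the model theorem for $(2n,k)$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The subject of this paper is the model space $\fE$ which Buchstaber and Terzi\'c
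attach to a $(2n,k)$-manifold $M^{2n}$. Their main theorem gives a
$T^k$-equivariant homeomorphism $\fE\to M^{2n}$ and an induced homeomorphism of
orbit spaces. We prove it in full by writing down the inverse map, with no use of
compactness or separation properties. We also treat their second description of
$M^{2n}/T^k$, by means of a universal space of parameters $\cF$. We prove that
description under a covering condition, which is also necessary when $\cF$ is
metrizable. An action of $T^2$ on $\C P^3$ shows that the condition does not follow
from the axioms.
\end{abstract}

\tableofcontents

\section{Introduction}

Our purpose is to give a direct proof of the main theorem of Buchstaber and
Terzi\'c~\cite{BT} on $(2n,k)$-manifolds. From the strata and the admissible
polytopes of such a manifold $M^{2n}$ they build a $T^k$-space $\fE$. The theorem
states that $\fE$ is equivariantly homeomorphic to $M^{2n}$, and that this
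identifies $\fE/T^k$ with $M^{2n}/T^k$ \cite[Theorems 9.3 and 9.6]{BT}. Throughout,
the axioms and the numbers of statements are those of the arXiv text of~\cite{BT}.

For a quasitoric manifold the orbit space is a simple polytope~\cite{DJ}. When $k<n$,
the images of different strata in the moment polytope $P^k$ may overlap. One then
replaces $P^k$ by the complex of admissible polytopes, which in general is not a
Hausdorff space. The model $\fE$ lies in the product of this complex with $M^{2n}$.

The proof in~\cite{BT} argues that $\fE$ is Hausdorff and, using open coverings, that
it is compact. It then checks that the projection to $M^{2n}$ is continuous,
surjective and injective, and applies the theorem on continuous bijections of compact
spaces. In the course of this it is noted that $\fE$ is the graph of a continuous map,
but the observation serves there only for the Hausdorff property. We use it for the
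whole proof (Theorem~\ref{main}). The underlying fact, that the graph of a continuous
map is homeomorphic to its domain, is classical~\cite{Pas}. We know of no other
proof of the theorem in the literature.

A second description of the orbit space is stated in \cite[Theorem 11.2]{BT}. It
presents $M^{2n}/T^k$ as a quotient of a space $\cE$, made of the admissible polytopes
and of subsets $\tF_\sigma$ of a universal space of parameters $\cF$. The argument
given there needs $\cE$ to be compact, and this is not verified. In fact, {\it the
second description is false for some data allowed by the axioms}
(Section~\ref{example}), so it cannot be proved as stated. We show that $\cE$ is again
a graph, now over a subset of $P^k\times\cF$. It follows that the description is valid
whenever this subset is all of $P^k\times\cF$. For metrizable $\cF$ it is valid in no
other case (Theorem~\ref{second}).

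The covering condition that arises in this way is not new. Buchstaber and Terzi\'c
proved it for the Grassmann manifolds $G_{n,2}$ in~\cite{BTR}, where they obtained the
orbit space as a quotient of $\Delta_{n,2}\times\cF$; universal spaces of parameters
for these manifolds were also studied by Klemyatin~\cite{Kl}. Sergeev and
Malygin~\cite{SM} construct such a product model for a class of projective varieties,
with the Chow quotient as $\cF$, following earlier work of Goresky and
MacPherson~\cite{GM} and of S\"u\ss. What we add here is the derivation of the product
model from the axioms and the covering condition alone, the necessity of that
condition, and the example. Our proofs use the definitions of~\cite{BT} but none of
its lemmas.

\section{Definition of $(2n,k)$-manifolds}\label{def}

We recall the setting of~\cite{BT}. Let the torus $T=T^k$, $1\le k\le n$, act smoothly
and effectively, with connected stabilizers, on a closed oriented manifold $M=M^{2n}$.
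Let $\mu$ be a smooth invariant map of $M$ onto a $k$-dimensional convex polytope
$P=P^k\subset\R^k$. The map $\mu$ is assumed to be open; since $M$ is compact, this
has to be understood as openness of $\mu:M\to P$. The orbit space $X=M/T$ is compact
and Hausdorff, and $\mu$ induces $\widehat\mu:X\to P$.

\begin{ax}\label{a1}
$M$ has a smooth atlas of dense invariant charts $M_1,\dots,M_m$, each a copy of
$\R^{2n}$. The origin $y_i$ of $M_i$ is its only fixed point, and the points $y_i$ are
distinct.
\end{ax}

\begin{ax}\label{a2}
The points $v_i=\mu(y_i)$ are distinct and are exactly the vertices of $P$.
\end{ax}

For $\sigma\subset\{1,\dots,m\}$ let $W_\sigma$ consist of the points which lie in
$M_i$ precisely for $i\in\sigma$. If $W_\sigma\neq\emptyset$, it is called a
{\it stratum}, and $P_\sigma=\operatorname{conv}\{v_i:i\in\sigma\}$ is called an
{\it admissible polytope}. Only such $\sigma$ are considered below, and $\oP_\sigma$
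denotes the relative interior of $P_\sigma$. The strata are invariant and partition
$M$. The {\it main stratum} $W=M_1\cap\dots\cap M_m$ is open and dense, and its
polytope is $P$. Objects attached to it are written without an index.

\begin{ax}\label{a3}
All points of a stratum $W_\sigma$ have the same stabilizer $T_\sigma$.
\end{ax}

\begin{ax}\label{a4}
$\mu(W_\sigma)=\oP_\sigma$, the map $\widehat\mu:W_\sigma/T\to\oP_\sigma$ is a fiber
bundle, and $\dim P_\sigma=\dim T/T_\sigma$.
\end{ax}

The structural data include a trivialization
$h_\sigma:W_\sigma/T\to\oP_\sigma\times F_\sigma$ of each of these bundles. The
preimages in $W_\sigma$ of the sets $\oP_\sigma\times\{c\}$ are called {\it leaves}.

\begin{ax}\label{a5}
Each leaf $L\subset W_\sigma$ is a smooth submanifold, smoothly fibered over
$\oP_\sigma$ by $\mu$. The set $\overline L\setminus L$ is a union of leaves of strata
$W_\tau$ with $P_\tau$ a face of $P_\sigma$, one leaf for each $\tau$ that occurs. The
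resulting maps $\eta_{\sigma,\tau}:F_\sigma\to F_\tau$ are continuous.
\end{ax}

A {\it $(2n,k)$-manifold} satisfies these five axioms and Axiom~\ref{a6}, which is
stated in Section~\ref{univ}.

\section{The complex of admissible polytopes and the space $\fE$}\label{model}

Take a copy $P'_\sigma$ of $\oP_\sigma$ for each stratum, and let $C$ be the disjoint
union of these copies. Let $\hpi:C\to P$ be the map which identifies each $P'_\sigma$
with $\oP_\sigma$. Define $f:M\to C$ by sending $y\in W_\sigma$ to the point of
$P'_\sigma$ over $\mu(y)$. The map $f$ is invariant and surjective, and
$\hpi\circ f=\mu$. The set $C$ is given the quotient topology defined by $f$; this is
the space $CQ(M^{2n},P^k)$ of~\cite{BT}. Thus $f$ and the induced map
$\widehat f:X\to C$ are continuous.

The {\it model space} is the subspace
\[
\fE=\bigcup_\sigma\{(x,y)\in P'_\sigma\times W_\sigma:\ \hpi(x)=\mu(y)\}
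\subset C\times M,
\]
with $T$ acting on the second coordinate.

\begin{thm}\label{main}
The projection $\fE\to M$, $(x,y)\mapsto y$, is a $T$-equivariant homeomorphism, and
it induces a homeomorphism $\fE/T\to M/T$.
\end{thm}

\begin{proof}
A point $y\in M$ lies in exactly one stratum $W_\sigma$, and $f(y)$ is the only point
of $P'_\sigma$ over $\mu(y)$. So $(x,y)\in\fE$ if and only if $x=f(y)$, and the map
$y\mapsto(f(y),y)$ is inverse to the projection. Both maps are continuous and
equivariant, because $f$ is continuous and invariant. Hence they also induce mutually
inverse continuous maps of the orbit spaces.
\end{proof}

\begin{rem}
In~\cite{BT} the space $\fE/T$ is also written as a subset of $C\times X$. This subset
is the graph of $\widehat f$, so the same proof applies to it with the subspace
topology. That $\fE$ and $\fE/T$ are compact and Hausdorff is now a consequence of the
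theorem.
\end{rem}

\section{The universal space of parameters}\label{univ}

From now on we identify $\fE/T$ with $X$ by Theorem~\ref{main}.

\begin{ax}\label{a6}
There are a compact space $\cF$, subsets $\tF_\sigma\subset\cF$ and continuous
surjections $p_\sigma:\tF_\sigma\to F_\sigma$ with the following properties.
\begin{itemize}
\item[a)] For the main stratum, $\tF=F$ and $p$ is the identity. The set $F$ is dense
in $\cF$.
\item[b)] If $P_\tau$ is a face of $P_\sigma$, then $\tF_\sigma\subset\tF_\tau$. The
sets $\tF_{\{i\}}$, $1\le i\le m$, cover $\cF$.
\item[c)] If $P_\tau$ is a face of $P_\sigma$, then
$p_\tau=\eta_{\sigma,\tau}\circ p_\sigma$ on $\tF_\sigma$.
\item[d)] On the subspace
$\cE=\bigcup_\sigma P'_\sigma\times\tF_\sigma$ of $C\times\cF$, the map
\[
H:\cE\to X,\qquad H(x,c)=h_\sigma^{-1}(\hpi(x),p_\sigma(c))
\quad\text{for } x\in P'_\sigma,
\]
is continuous.
\end{itemize}
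\end{ax}

In~\cite{BT} the spaces $\tF_\sigma$ come with continuous inclusions into $\cF$. We have
identified them with their images, which does not change the topology of $\cE$.

The map $H$ is surjective and satisfies $\widehat f(H(x,c))=x$. Write $e\approx e'$
if $H(e)=H(e')$. Then $H$ induces a continuous bijection $\widehat H:\qE\ \to X$, and
\cite[Theorem 11.2]{BT} asserts that it is a homeomorphism. To decide when this is so,
we compare $\cE$ with the subspace
\[
D=\bigcup_\sigma\oP_\sigma\times\tF_\sigma\subset P\times\cF
\]
by means of the surjection $q:\cE\to D$, $q(x,c)=(\hpi(x),c)$.

\begin{lem}\label{meet}
The map $\hpi$ is continuous and open. If $U_1,U_2\subset C$ are open and $\hpi(U_1)$
meets $\hpi(U_2)$, then $U_1\cap U_2$ meets the cell $P'$ of the main stratum.
\end{lem}

\begin{proof}
The first claim holds because $\hpi\circ f=\mu$ and $\hpi(U)=\mu(f^{-1}(U))$. The cell
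$P'$ is open and dense in $C$, since $f^{-1}(P')=W$. So $\hpi(U_i\cap P')$ is open and
dense in $\hpi(U_i)$ for $i=1,2$. These two sets therefore have a common point in the
nonempty open set $\hpi(U_1)\cap\hpi(U_2)$. It remains to note that $\hpi$ is injective
on $P'$.
\end{proof}

The next proof adapts the classical argument for extending a map by continuity into a
regular space \cite[Chapter I, \S 8]{Bou}.

\begin{prop}\label{graph}
The map $q:\cE\to D$ is a homeomorphism.
\end{prop}

\begin{proof}
Let $e\in\cE$ and let $N$ be a closed neighborhood of $H(e)$. Choose an open box
$U_1\times V_1\ni e$ in $C\times\cF$ whose intersection with $\cE$ is mapped by $H$
into $N$. The set $O=\hpi(U_1)\times V_1$ is an open neighborhood of $q(e)$. We claim
that
\begin{equation}\label{claim}
H(q^{-1}(O))\subset N.
\end{equation}
Suppose that $q(e')\in O$ and $H(e')\notin N$. Choose an open box
$U_2\times V_2\ni e'$ whose intersection with $\cE$ is mapped into $X\setminus N$. The
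two coordinates of $q(e')$ lie in $\hpi(U_1)\cap\hpi(U_2)$ and in $V_1\cap V_2$. By
Lemma~\ref{meet} and the density of $F$, the two boxes have a common point in
$P'\times F\subset\cE$. Its image under $H$ lies both in $N$ and outside $N$. This
contradiction proves~\eqref{claim}.

Since $X$ is compact and Hausdorff, the closed neighborhoods of a point form a
neighborhood base and have only that point in common. So~\eqref{claim} shows that
$H=G\circ q$ for a well-defined continuous map $G:D\to X$. Now
$(u,c)\mapsto(\widehat f(G(u,c)),c)$ is a continuous inverse of $q$.
\end{proof}

In particular, the sets $\oP_\sigma\times\tF_\sigma$ are pairwise disjoint. They fill
$P\times\cF$ exactly when the following {\it covering condition} holds:
\begin{equation}\label{cover}
\bigcup_{\sigma:\ u\in\oP_\sigma}\tF_\sigma=\cF\qquad\text{for every } u\in P.
\end{equation}

\begin{thm}\label{second}
Let $M$ be a $(2n,k)$-manifold with data as in Axiom~\ref{a6}.
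\begin{itemize}
\item[1)] If~\eqref{cover} holds, then $\cE\cong P\times\cF$ and
$\widehat H:\qE\ \to M/T$ is a homeomorphism.
\item[2)] If~\eqref{cover} fails and $\cF$ is metrizable, then the space $\qE$ is not
compact. In particular, it is not homeomorphic to $M/T$.
\end{itemize}
\end{thm}

\begin{proof}
1) By Proposition~\ref{graph}, $\cE\cong D=P\times\cF$ is compact. So $\widehat H$ is a
continuous bijection from a compact space to a Hausdorff space.

2) Suppose that $\qE$ is compact. Then $\widehat H$ is a homeomorphism as in 1), so
$G=H\circ q^{-1}$ is a quotient map. Take a point $d\in(P\times\cF)\setminus D$ and a
sequence in the dense subset $\oP\times F$ converging to $d$. The set $S$ of its terms
is closed in $D$, but not in $P\times\cF$.

We have $G^{-1}(W/T)=\oP\times F$, and on this set $G$ is the injective map $h^{-1}$.
Hence $G^{-1}(G(S))=S$. As $G$ is a quotient map, $G(S)$ is closed in $X$, and so it is
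a compact subset of $W/T$. Then $S=h(G(S))$ is compact, and therefore closed in
$P\times\cF$. This is a contradiction.
\end{proof}

\begin{ex}
For a quasitoric manifold one takes $\cF$ to be a point, and~\eqref{cover} is clear.
For the Grassmann manifolds $G_{n,2}$, condition~\eqref{cover} is one of the main
results of~\cite{BTR}.
\end{ex}

\section{An example on $\C P^3$}\label{example}

We show that~\eqref{cover} does not follow from the six axioms. Let $T=T^2$ act on
$M=\C P^3$ by
\[
(t_1,t_2)\cdot(z_0:z_1:z_2:z_3)=(z_0:t_1z_1:t_2z_2:t_1t_2z_3).
\]
The weights $v_0=(0,0)$, $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(1,1)$ are the vertices of the
square $P=[0,1]^2$. Put $r_j=|z_j|^2/\sum_l|z_l|^2$ and $\mu(z)=\sum_j r_jv_j$. Then
$\mu(z)=(a,b)$ if and only if
\begin{equation}\label{fiber}
(r_0,r_1,r_2,r_3)=(1-a-b+s,\ a-s,\ b-s,\ s)
\end{equation}
for some $s$ in the segment $J(a,b)=[\max(0,a+b-1),\min(a,b)]$. This segment is a single
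point exactly when $(a,b)\in\partial P$. We shall use the invariant
$\gamma=z_0z_3/(z_1z_2)$, an analogue of the parameter used for $G_{4,2}$
in~\cite{BT1}.

\begin{lem}\label{five}
With the charts $M_j=\{z_j\ne0\}$, the standing assumptions and
Axioms~\ref{a1}--\ref{a5} hold. Here $F=\C^*$ and $h=(\widehat\mu,\gamma)$, and all
other spaces $F_\sigma$ are points.
\end{lem}

\begin{proof}
Fix $z\in M$, choose arguments for its coordinates, and let $s_0=r_3(z)$. Keep these
arguments and, for variable $(a,b)\in P$, take in~\eqref{fiber} the point
$s\in J(a,b)$ nearest to $s_0$. This gives a continuous section of $\mu$ through $z$,
so $\mu:M\to P$ is open.

Axioms~\ref{a1} and~\ref{a2} are clear. Every nonempty $\sigma\subset\{0,1,2,3\}$ gives
a stratum, on which $z_j\neq0$ precisely for $j\in\sigma$.

Let $|\sigma|\le3$. Any three of the $v_j$ form an affine basis of $\Z^2$. So the points
of $W_\sigma$ have a common connected stabilizer $T_\sigma$ of codimension
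$|\sigma|-1$, and the orbit of such a point is determined by the $r_j$. These are the
barycentric coordinates of $\mu(z)$ in the simplex $P_\sigma$. Thus
$W_\sigma\cong\oP_\sigma\times T/T_\sigma$ is a single leaf. Its closure is a
coordinate subspace, that is, the union of the strata over the faces of $P_\sigma$.

On $W$ the action is free, and an orbit is determined by the $r_j$ and $\arg\gamma$.
For $(a,b)\in\oP$ the function
\[
|\gamma|^2=\frac{s(1-a-b+s)}{(a-s)(b-s)}
\]
has logarithmic derivative $\sum_j1/r_j>0$ with respect to $s$, and it increases from
$0$ to $\infty$ on the interior of $J(a,b)$. Hence
$(\widehat\mu,\gamma):W/T\to\oP\times\C^*$ is a diffeomorphism, and each leaf
$\{\gamma=c\}$ is a smooth $T$-bundle over $\oP$. The closure of this leaf is the
quadric $z_0z_3=cz_1z_2$. The points added in the closure are those with
$z_0z_3=z_1z_2=0$, and they form the strata over the sides and vertices of $P$.
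Finally, for a proper face $P_\tau$ the map $\eta_{\sigma,\tau}$ takes values in a
point, so it is continuous.
\end{proof}

Let $\cF=\{w\in\C:|w|\le1\}$, and embed $F=\C^*$ in $\cF$ by $w=c/(1+|c|)$. For the
strata other than $W$ put
\[
\tF_\sigma=
\begin{cases}
\cF & \text{if } P_\sigma\subset\partial P,\\
\{0\} & \text{if } \sigma=\{1,2\},\ \{0,1,2\},\ \{1,2,3\},\\
\{1\} & \text{if } \sigma=\{0,3\},\ \{0,1,3\},\ \{0,2,3\},
\end{cases}
\]
and let $p_\sigma$ be the constant map.

\begin{prop}\label{counter}
These data satisfy Axiom~\ref{a6}, but not condition~\eqref{cover}.
\end{prop}

\begin{proof}
Conditions a) and c) are clear. A proper face of an admissible polytope either lies in
$\partial P$, or is the side of a triangle which is a diagonal of $P$. In the second
case the triangle and the diagonal have the same set $\tF_\sigma$. This gives b).

To prove d), consider for $(u,w)\in P\times\cF$ the equations
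\begin{equation}\label{eq}
\mu(z)=u,\qquad (1-|w|)\,z_0z_3=w\,z_1z_2 .
\end{equation}
Their solutions form exactly one orbit $G_0(u,w)\in X$. Indeed, if $u\in\partial P$,
then $\mu^{-1}(u)$ is one orbit, and both sides of the second equation vanish on it.
Let $u\in\oP$. If $0<|w|<1$, the solutions form the orbit $h^{-1}(u,w/(1-|w|))$. If
$w=0$ or $|w|=1$, the second equation says that $s$ is the left or the right end of
$J(u)$, respectively. This fixes the $r_j$ and makes one of them zero, so again there
is one orbit.

The solutions $(u,w,z)$ of~\eqref{eq} form a compact set, so the graph of
$G_0:P\times\cF\to X$ is compact. As all the spaces involved are Hausdorff, $G_0$ is
continuous. For $(x,w)\in P'_\sigma\times\tF_\sigma$ the orbit $H(x,w)$
solves~\eqref{eq} with $u=\hpi(x)$, by the choice of $\tF_\sigma$. Hence
$H=G_0\circ q$ is continuous.

Finally, the point $-1\in\cF$ belongs to $\tF_\sigma$ only when
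$P_\sigma\subset\partial P$. So~\eqref{cover} fails at every $u\in\oP$.
\end{proof}

Together with part 2) of Theorem~\ref{second}, this gives the following.

\begin{cor}
The above data make $\C P^3$ a $(6,2)$-manifold for which the space $\qE$ is not
homeomorphic to $\C P^3/T^2$.
\end{cor}

\begin{rem}
The example concerns the data of Axiom~\ref{a6} and does not affect
Theorem~\ref{main}. If the set $\{1\}$ in the definition of $\tF_\sigma$ is replaced by
the whole unit circle, then Axiom~\ref{a6} holds by the same proof, and so
does~\eqref{cover}. We do not decide whether every $(2n,k)$-manifold admits some choice
of structural data satisfying~\eqref{cover}.
\end{rem}

\end{document}
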